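\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trywalk}{{\normalfont\textsc{TryWalk}}}
\newcommand{\samplewalks}{{\normalfont\textsc{SampleWalks}}}

\title{Random Walks in Random Streams: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kallaugher, Kapralov and Price [SODA~'22] showed that one pass over a randomly
ordered stream of edges suffices to generate $b$ nearly independent $k$-step
random walks from random vertices, each with pointwise relative error $\eps$,
in $(1/\eps)^{O(k)}2^{O(k^2)}\cdot b$ words of space.

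We give a short, elementary proof of their theorem. We view one attempt to
sample a walk as a query algorithm that reads the arrival times of only a few
edges. A single geometric series then bounds both the bias of an attempt and
the probability that it reads any given edge. The proof needs no walk
templates, degree estimates, case analysis on degrees or hybrid argument, and
the algorithm does not need to know the number of edges.
\end{abstract}

\section{Introduction}

When the edges of a graph arrive in random order, a streaming algorithm can
sometimes explore the neighborhood of a random vertex with a number of words
that does not grow with the graph~\cite{MMPS17,PS18,CFPS20}. Peng and
Sohler~\cite{PS18} asked whether algorithms based on random walks can be
simulated in this way. Kallaugher, Kapralov and Price~\cite{KKP22} answered
with a sampler for short random walks in arbitrary undirected graphs, and used
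it to estimate return probabilities and PageRank.

Their proof has two parts. The first shows that one attempt to sample a walk is
almost unbiased. The second, which is the longer, shows that many attempts run
on the same stream are almost independent. Here we derive both from one
three-line count, Lemma~\ref{lm:count}.

\paragraph{Our results.} Let $G=(V,E)$ be an undirected graph on $n$ vertices,
and let $d(v)$ be the degree of $v$. The simple random walk from a uniformly
random vertex begins with a given walk $w=(v_0,\dots,v_j)$ with probability
\[
  p(w)=\frac1n\prod_{i=1}^{j}\frac1{d(v_{i-1})}.
\]

\begin{definition}[$\eps$-approximate distribution]
A distribution $\mu$ on the $k$-step walks of $G$ is \emph{$\eps$-approximate}
if $(1-\eps)p(w)\le\mu(w)\le(1+\eps)p(w)$ for every such walk $w$.
\end{definition}

\paragraph{Main result.} We prove the main theorem of~\cite{KKP22} in the
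following form. Logarithms are base $2$.

\begin{theorem}\label{thm:main}
Let $c'=1/100$. For every $n$-vertex graph $G$, every $\eps\in(0,1/2)$, and all
positive integers
\[
  b\le n^{1/100}\qquad\text{and}\qquad
  k\le\min\left\{\frac{c'\log n}{\log(1/\eps)},\ \sqrt{c'\log n}\right\},
\]
there is an $\eps$-approximate distribution $\mu$ for which the following
holds. On a random order stream of $G$, the output of $\samplewalks(k,\eps,b)$
(Algorithm~\ref{alg:sample}) is within total variation distance
$n^{-1/100}+2^{-b}$ of $b$ independent samples from $\mu$. The algorithm makes
one pass and uses $(1/\eps)^{O(k)}2^{O(k^2)}\cdot b$ words of space.
\end{theorem}

The parameter range, error and space match those of~\cite{KKP22}. As in their
proof, the pointwise guarantee concerns the law of the whole walk, starting
vertex included. We show that it also holds conditioned on any starting vertex.
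Their theorem is phrased for their own procedure, and part of the
simplification is that we use a shorter one.\footnote{The printed procedure
of~\cite{KKP22} needs a small repair in any case. It accepts a walk that crosses
one edge three times under both of the templates $(1,1,1)$ and $(1,1,2)$, which
doubles the weight of that walk. Discarding templates like the second fixes
this.} We do not need their assumptions that $\eps>n^{-1/1000}$ and that the
number of edges is known.

\subsection{Algorithmic Techniques}

\paragraph{Walking on the visible edges.} An attempt starts at a random vertex.
At each step it takes a uniformly random incident edge among those it can still
see: the edges it has already used, and those that arrive after all of them. It
keeps the walk only if every edge used lies in about the first $\theta$ fraction
of the stream, where $\theta\approx\eps/2^{k+1}$. A final coin compensates for
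repeated edges. This replaces the templates, stream windows and degree estimates
of~\cite{KKP22}.

\paragraph{Bounding the bias.} For the analysis, we let each step scan the
incident edges in random order until it meets a visible one. If no scan passes
over an edge, the attempt moves exactly as a true random walk would. Passing
over $R$ edges in one step requires all of them to lie in the first $\theta$
fraction of the stream, which has probability $\theta^R$. There are at most
$2^{kR}$ ways to choose the number of edges passed over in each step so that the
maximum is $R$. The relative bias is therefore at most
$\sum_{R\ge1}(2^k\theta)^R\le\eps$. This replaces the use of Bennett's inequality
and of a bound on products of correlated variables.

\paragraph{Near-independence.} The same series shows that the scans look at
$O(k)$ edges on average, and at any fixed edge with probability $O(k/n)$. Two
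attempts therefore rarely look at a common edge, and as long as they do not,
they behave as if they had separate streams. The proof in~\cite{KKP22} exposes
\emph{all} edges at each visited vertex. That is affordable only for low degrees,
so high-degree vertices require a separate hybrid algorithm and a step-by-step
comparison with it. A scan is short whatever the degree, so we need neither.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{KKP22}. We keep its overall plan: run many attempts that each succeed
with small probability, equalize the probabilities by rejection, and couple the
shared stream with independent streams. Claim~\ref{cl:edge} is an edge version
of one of its claims.

Several other ingredients are also borrowed. Collecting a structure in a short
prefix and checking it against the rest of the stream is due to Peng and
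Sohler~\cite{PS18}, as is drawing the length of that prefix from a binomial
distribution after the pass. Nested reservoir samplers~\cite{Vit85} with restarts
were used for triangle counting by Pavan et al.~\cite{PTTW13}. The collision
argument for query algorithms that rarely read any given input appears in
Benjamini, Schramm and Wilson~\cite{BSW05}. What we add is the scanning view of
an attempt and the count that goes with it. All of these ingredients are proved
below where they are used, apart from basic reservoir sampling.

Czumaj et al.~\cite{CFPS20} simulate one-sided testers that make random neighbor
queries, for which a lower bound on the probability of finding each subgraph is
enough. Space lower bounds for generating walks in random or nearly random order
appear in~\cite{CKKP22,AS23}. For adversarial order, see~\cite{Jin19}.

\section{Basic Definitions and Claims}

\paragraph{Basic notation.} As in~\cite{KKP22}, $G$ is simple and has no isolated
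vertices. The vertex set is known in advance, and a word has $O(\log n)$ bits. We
write $m=|E|$, and $\delta(v)$ for the set of edges at $v$. For an edge $g$, let
$q_j(g)$ be the probability that the random walk from a uniformly random vertex
crosses $g$ in step $j$. Thus $q_j(g)$ is the sum of $p(w)$ over the $j$-step
walks $w$ with last edge $g$, and $\sum_g q_j(g)=1$.

\begin{claim}\label{cl:edge}
For every edge $g$ and every $j\ge1$, we have $q_j(g)\le 2/n$.
\end{claim}
\begin{proof}
Suppose that before step $j$ the walk is at each vertex $v$ with probability at
most $d(v)/n$. This is true for $j=1$. Then step $j$ crosses each edge in each
direction with probability at most $1/n$. Summing over the edges into $v$ gives
the hypothesis for $j+1$.
\end{proof}

\subsection{Stream Model}\label{sec:model}

We generate the random order by giving each edge $g$ an independent uniform
\emph{timestamp} $t_g\in[0,1]$ and sorting. Ties have probability zero and are
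ignored. Throughout, we set
\[
  \theta=\frac1{\lceil 2^{k+1}/\eps\rceil},\qquad \lambda=\frac{\theta^k}{k!},
\]
and we call $g$ \emph{early} if $t_g\le\theta$.

The algorithm needs only the order of the edges and the set of early edges. The
early edges are the first $M$ of the stream, where $M\sim\mathrm{Bin}(m,\theta)$
is independent of the order. So the algorithm draws $M$ itself, once, when the
pass is over and $m$ is known.

\subsection{Algorithm}

Suppose an attempt has taken the edges $f_1,\dots,f_{j-1}$. An edge is
\emph{visible at step $j$} if it is one of these or arrives after all of them.
Every edge is visible at step $1$, and $f_{j-1}$ is visible at step $j>1$, so the
choice in line~\ref{ln:choose} below is always possible.

\begin{algorithm}[H]
\caption{$\trywalk(k,\eps)$: one attempt to sample a walk}\label{alg:try}
\begin{algorithmic}[1]
\State $u_0\gets$ a uniformly random vertex
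\For{$j=1$ to $k$}
  \State $f_j\gets$ a uniformly random edge of $\delta(u_{j-1})$ among those
         visible at step $j$\label{ln:choose}
  \State \textbf{if} $f_j$ is not early \textbf{then return} FAIL\label{ln:early}
  \State $u_j\gets$ the other endpoint of $f_j$
\EndFor
\State $\ell\gets$ the number of distinct edges among $f_1,\dots,f_k$
\State \textbf{return} $(u_0,\dots,u_k)$ with probability
       $\lambda\cdot\ell!/\theta^{\ell}$, and FAIL otherwise\label{ln:accept}
       \Comment{$\lambda\le\theta^\ell/\ell!$ as $\ell\le k$}
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\samplewalks(k,\eps,b)$: sample $b$ walks}\label{alg:sample}
\begin{algorithmic}[1]
\State Run $s=4b/\lambda$ copies of $\trywalk(k,\eps)$ on the stream, in parallel
       and with independent coins
\State \textbf{return} the walks of the $b$ successful copies of lowest index, or
       FAIL if fewer than $b$ succeed
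\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:stream}
\trywalk{} can be implemented in one pass with $O(k)$ words.
\end{lemma}
\begin{proof}
Postponing the tests in line~\ref{ln:early} until the pass is over does not
change the output. So it suffices to generate $f_1,\dots,f_k$ along with their
positions in the stream.

A reservoir sampler takes the $c$-th item offered to it with probability $1/c$,
discarding its previous item, and so always holds a uniform sample. We keep $k$
samplers, with sampler $j$ holding the current $f_j$. Those with $j>1$ are idle
until sampler $1$ gets its first edge. An arriving edge is offered, in increasing
order of $j$, to each sampler $j$ for which it is incident to the current
$u_{j-1}$, until one takes it. If sampler $j$ takes it, then for $i=j+1,\dots,k$
in turn we restart sampler $i$ and offer it the distinct edges among
$f_1,\dots,f_{i-1}$ that are incident to $u_{i-1}$.

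Fix the stream, $u_0$, and the coins of samplers $1,\dots,j-1$. This determines
the behavior of those samplers. For $j>1$, sampler $j$ is last restarted on the
arrival of the latest of the final $f_1,\dots,f_{j-1}$. From then on (or from the
beginning, if $j=1$), it is offered exactly the edges of $\delta(u_{j-1})$ that
are visible at step $j$, once each. It ends with a uniform one, as
line~\ref{ln:choose} requires.
\end{proof}

\section{Analysis of \trywalk}

\begin{lemma}\label{lm:one}
For every $k$-step walk $w$, the probability that \trywalk{} outputs $w$, over
the timestamps and its own coins, lies in $[1,1+\eps]\cdot\lambda\,p(w)$.
\end{lemma}

\subsection{Scanning in Random Order}

From now on we analyze the following equivalent form of line~\ref{ln:choose}.
The attempt draws independent uniformly random orderings $\prec_1,\dots,\prec_k$
of $E$. In step $j$ it goes through $\delta(u_{j-1})$ in the order $\prec_j$,
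\emph{reading} the timestamp of each edge, and takes the first visible one. For
any fixed timestamps, this is a uniformly random visible edge. In this form, the
run of an attempt is determined by its own randomness and the timestamps it has
read.

An edge that a scan passes over is not visible, so it arrives before some edge
taken in a previous step. That edge passed the test in line~\ref{ln:early}. Hence
\begin{equation}\label{eq:early}
  \text{every edge that a scan passes over is early.}
\end{equation}

For a fixed walk $w=(v_0,\dots,v_j)$ with edges $e_1,\dots,e_j$, define
\[
  S(w)=\bigcup_{i=1}^{j}\{g\in\delta(v_{i-1}) : g\prec_i e_i\}.
\]
These are the edges that an attempt must pass over in order to follow $w$. The
set $S(w)$ depends on the orderings but not on the timestamps.

\begin{lemma}\label{lm:count}
For every walk $w$ of length $j$, where $1\le j\le k$,
\[
  \Pr[S(w)=\emptyset]=n\,p(w)
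  \qquad\text{and}\qquad
  \E\big[\theta^{|S(w)|}\big]\le(1+\eps)\,n\,p(w).
\]
\end{lemma}
\begin{proof}
Let $r_i$ be the size of the $i$-th set in the union. The $r_i$ are independent,
and $r_i$ is uniform on $\{0,\dots,d(v_{i-1})-1\}$. So every possible value of
$(r_1,\dots,r_j)$, including the zero vector, has probability $n\,p(w)$. We have
$|S(w)|\ge\max_i r_i$, and at most $(R+1)^k\le2^{kR}$ vectors have maximum $R$.
Since $2^k\theta\le\eps/2$,
\[
  \E\big[\theta^{|S(w)|}\big]\le n\,p(w)\sum_{R\ge0}(2^k\theta)^R
  \le\frac{n\,p(w)}{1-\eps/2}\le(1+\eps)\,n\,p(w).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lm:one}}

\begin{proof}
Let $w$ start at $v_0$ and have $\ell$ distinct edges. Call $w$ \emph{timely} if
these edges are all early and arrive in the order in which $w$ first uses them.
This event depends only on their $\ell$ timestamps and has probability
$\theta^\ell/\ell!$. If $w$ is timely, then every edge of $w$ stays visible for
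as long as the attempt follows $w$. Let $F$ be the event that the attempt follows
$w$ and reaches line~\ref{ln:accept}.

\emph{Lower bound.} If $u_0=v_0$, $w$ is timely and $S(w)=\emptyset$, then each
scan stops at once on the next edge of $w$, so $F$ occurs. These three events are
independent, and Lemma~\ref{lm:count} gives
$\Pr[F]\ge(\theta^\ell/\ell!)\,p(w)$.

\emph{Upper bound.} Suppose $F$ occurs. Then $u_0=v_0$, and $w$ is timely because
each of its edges was visible and early when taken. The edges of $S(w)$ were all
passed over. So they are early by~\eqref{eq:early}, and none is an edge of $w$,
since those stayed visible. Now condition on the orderings. If $S(w)$ contains an
edge of $w$, then $F$ is impossible. Otherwise the requirements on $w$ and on
$S(w)$ involve disjoint sets of timestamps. Therefore, by Lemma~\ref{lm:count},
\[
  \Pr[F]\le\frac1n\cdot\frac{\theta^\ell}{\ell!}\cdot\E\big[\theta^{|S(w)|}\big]
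  \le(1+\eps)\,\frac{\theta^\ell}{\ell!}\,p(w).
\]
Multiplying both bounds by the acceptance probability $\lambda\,\ell!/\theta^\ell$
proves the lemma.
\end{proof}

\section{Near-Independence of the Attempts}

\begin{lemma}\label{lm:indep}
The joint output of $s$ attempts that share one set of timestamps is within total
variation distance $4k^2s^2/n$ of the joint output of $s$ attempts with
independent sets of timestamps.
\end{lemma}

We first show that an attempt is unlikely to read any particular timestamp.

\begin{lemma}\label{lm:read}
Let $Q$ be the set of edges whose timestamps one attempt reads, whether or not it
succeeds. Then $\sum_{g\in E}\Pr[g\in Q]^2\le 8k^2/n$.
\end{lemma}
\begin{proof}
Suppose the attempt reads $t_g$ in step $j$, and let $w$ consist of its first
$j-1$ steps followed by $g$. Then the attempt started at the first vertex of $w$
and has passed over all of $S(w)$, so all of $S(w)$ is early by~\eqref{eq:early}.
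For a fixed $w$, the probability of this starting vertex and of $S(w)$ being
early is $\frac1n\E[\theta^{|S(w)|}]\le2p(w)$, by Lemma~\ref{lm:count}. A union
bound over $j$ and over the $j$-step walks with last edge $g$ gives
\[
  \Pr[g\in Q]\le2\sum_{j=1}^k q_j(g).
\]
The right side sums to $2k$ over all $g$, and it is at most $4k/n$ for each $g$
by Claim~\ref{cl:edge}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:indep}]
Run the attempts one after another on independent timestamp vectors
$t^1,\dots,t^s$, and let $Q_i$ be the set of edges read by attempt $i$. Along the
way, assemble one vector $t$. The first time any attempt reads the timestamp of
$g$, say attempt $i$, set $t_g=t^i_g$. At the end, give fresh uniform values to
the edges that were never read.

Condition on the internal randomness of all the attempts. Whenever a coordinate
of $t$ is set, its index is determined by the values read so far, and it receives
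a uniform value that has not been looked at. So $t$ is uniform on $[0,1]^E$, and
is independent of the internal randomness. Rerunning all the attempts on $t$ with
the same internal randomness therefore produces the distribution for shared
timestamps.

If the sets $Q_i$ are pairwise disjoint, then $t$ agrees with $t^i$ on $Q_i$ for
every $i$, and each attempt repeats its first run exactly. The $Q_i$ are
independent copies of $Q$, so by Lemma~\ref{lm:read} two of them intersect with
probability at most
\[
  \binom s2\sum_{g\in E}\Pr[g\in Q]^2\le\frac{4k^2s^2}{n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: the distribution $\mu$.} Let $\rho$ be the probability that one
attempt succeeds, and let $\mu$ be the law of its output given success. Summing
Lemma~\ref{lm:one} over all $w$ gives $\lambda\le\rho\le(1+\eps)\lambda$. Hence
$\mu(w)/p(w)\in[\frac1{1+\eps},1+\eps]$, and $\mu$ is $\eps$-approximate. Summing
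only over the walks from a given vertex shows in the same way that $\mu$
conditioned on that start is within the same factors of the random walk from that
vertex.

\paragraph{Step 2: correctness.} First give the $s=4b/\lambda$ attempts independent
timestamps. The number $X$ of successes is then $\mathrm{Bin}(s,\rho)$, and by
Markov's inequality
\[
  \Pr[X<b]\le2^b\,\E[2^{-X}]=2^b(1-\rho/2)^s\le2^be^{-2b}\le2^{-b}.
\]
Conditioned on which attempts succeed, their walks are independent samples from
$\mu$. So the output is within distance $2^{-b}$ of $b$ such samples. By
Lemma~\ref{lm:indep}, returning to a shared stream adds at most $4k^2s^2/n$ to
this distance.

\paragraph{Step 3: space and error.} Since $1/\theta\le2^{k+2}/\eps$ and
$k\cdot k!\le k^k\le2^{k^2}$,
\[
  ks=4b\cdot k\cdot k!\cdot\theta^{-k}\le4b\cdot2^{4k^2}(1/\eps)^k.
\]
By Lemma~\ref{lm:stream} the algorithm makes one pass and uses $O(ks)$ words,
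which is the claimed space bound. The hypotheses say that each of $b$, $2^{k^2}$
and $(1/\eps)^k$ is at most $n^{1/100}$. Thus $ks\le4n^{6/100}$, and $n\ge2^{100}$
because $k\ge1$. It follows that
\[
  \frac{4k^2s^2}{n}\le64\,n^{-88/100}\le n^{-1/100},
\]
so the total variation distance is at most $n^{-1/100}+2^{-b}$.\qed

\end{document}
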